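\documentclass[amsmath,amssymb,reprint,aps,prx]{revtex4-1}
\usepackage[T1]{fontenc}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title{Exact spin multiplets of long-range Rydberg molecules with spin-orbit-dependent electron scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin-orbit-dependent electron scattering splits the lines of ultralong-range Rydberg molecules into multiplets, whose members differ in the axial angular momentum $\Omega$. We solve the spin problem of the $s$- and $p$-wave contact model in closed form, to all orders in the scattering, the Rydberg fine structure and the hyperfine interaction. For any Rydberg state and any nuclear spin, the secular equation reduces to a quadratic equation for $\Omega^2$. It becomes linear if the $^3P_J$ phase shifts obey a Land\'e rule. Exact crossing and ordering rules then follow, and each splitting is proportional to the square of one amplitude, in which spin-orbit scattering interferes with the Rydberg fine structure. A limit of the solution predicts seven measured doublet splittings of Rb$_2$ from the measured triplets, with no adjustable parameter and an rms deviation of about $10\:$MHz.
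\end{abstract}

\maketitle

\section{Introduction}

An ultralong-range Rydberg molecule is bound by the scattering of a slow electron from a ground state atom \cite{Greene2000,Bendkowsky2009}. Its spectrum therefore records the spin dependence of this collision, including the coupling $\vec L_\text{p}\cdot\vec S$ of the relative orbital angular momentum to the total electronic spin \cite{Khuskivadze2002,Anderson2014,Eiles2017}. Engel \textit{et al.} inferred this coupling from molecular alignment \cite{Engel2019}. Dei{\ss} \textit{et al.} resolved it directly, as single, double and triple lines of $^{87}$Rb$_2$ below the $16P_{3/2}$ level \cite{Deiss2020}. They interpreted the lines by diagonalization in a truncated basis, a method which does not converge \cite{Fey2015}. The calculated splittings exceed the measured ones by up to a factor of two.

Greene and Eiles have since removed the convergence problem with a Green's function theory that includes all spins \cite{Greene2023}. It is now used to analyze precision spectra \cite{Exner2025,Eiles2026}. It requires a separate numerical search for the nearly degenerate roots of a determinant for each $\Omega$. Multiplets have meanwhile also been resolved in Cs$_2$ \cite{Peper2026} and in $\Pi$ states of Rb$_2$, for which a first-order formula is available \cite{Eiles2026}. The total spin $\vec S+\vec I$, with $\vec I$ the nuclear spin, is known to give the multiplicities \cite{Deiss2020} and to generate an approximate symmetry \cite{Rivera2024}. To our knowledge, however, no exact relation between the members of a multiplet has been found.

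Here, we derive the exact $\Omega$ dependence of the Greene--Eiles determinant. A pseudospin absorbs the Rydberg fine structure completely, and what remains of the symmetry breaking is a $2\times2$ matrix of scattering parameters. The determinants for different $\Omega$, of dimension up to 16, then reduce to a single $2\times2$ determinant, or to a scalar equation if a Land\'e rule holds. We use this solution to obtain relations between the lines of Ref.~\cite{Deiss2020}. We also show that the spin-spin and spin-orbit mechanisms compared there add as amplitudes.

\section{Molecular system and potential energy curves}
\label{sec:system}

We use atomic units. The ground state atom, located at $R\hat e_z$, has electronic spin $\vec s_2$ and nuclear spin $I>0$. Its hyperfine interaction $A\,\vec I\cdot\vec s_2$ gives levels $F=I\pm1/2$ with energies $E_\pm$ and projectors
\begin{equation}
\Pi_+=\frac{I+1+2\vec I\cdot\vec s_2}{2I+1},\qquad \Pi_-=1-\Pi_+ .
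\label{eq:proj}
\end{equation}
The Rydberg electron, with spin $\vec s_1$, scatters from this atom in the partial waves $s$, $p_0$ and $p_{\pm1}$. Each scattering channel has an inverse scattering length or volume $w=-k^{2L_\text{p}+1}\cot\delta$, where $k$ is the electron wave number. We write $w(^1S)$ and $w(^3S)$ for the $s$ waves, $w_J,\delta_J$ for $^3P_J$, and $w_P,\delta_P$ for $^1P_1$. Let $C$ be the matrix with these eigenvalues $w$ in the coupled basis $\ket{L_\text{p}SJM_J}$.

Apart from the spin-independent polarization potential, the potential energy curves (PECs) are the roots $E(R)$ of
\begin{equation}
\det M=0,\qquad M=C+\sum_\pm \mathcal G(E-E_\pm)\,\Pi_\pm .
\label{eq:M}
\end{equation}
The real symmetric matrix $\mathcal G$ contains the regular part of the Green's function of the Rydberg atom, and its gradients, at the ground state atom. It acts on the partial wave and on $\vec s_1$. Equation (\ref{eq:M}) is Eq.~(32) of Ref.~\cite{Greene2023} after a rescaling of rows and columns, and $\mathcal G$ is given there in terms of Whittaker functions and quantum defects. The truncated model of Ref.~\cite{Deiss2020} has the same form, with a finite sum of poles for $\mathcal G$. The matrix $M$ consists of blocks $M_\Omega$ with $\Omega=m_j+m_{s_2}+m_I$.

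Our derivation needs only the symmetry of $\mathcal G$. We order the one-electron channels with $|m_j|=1/2$ by an index $i=1,2,3$:
\begin{equation}
\begin{aligned}
m_j=+\tfrac12:&\quad \ket{s\uparrow},\ \ket{p_0\uparrow},\ \ket{p_{+1}\downarrow},\\
m_j=-\tfrac12:&\quad \ket{s\downarrow},\ \ket{p_0\downarrow},\ \ket{p_{-1}\uparrow}.
\end{aligned}
\label{eq:channels}
\end{equation}
$\mathcal G$ conserves $m_j$ and commutes with reflection in the $xz$ plane. This reflection sends $p_{\pm1}\to-p_{\mp1}$, $\ket{\uparrow}\to\ket{\downarrow}$ and $\ket{\downarrow}\to-\ket{\uparrow}$, and so maps the first row onto the second. Hence $\mathcal G$ is the same $3\times3$ matrix $G$ on both rows. Likewise, it is the same number $g$ on the channels $\ket{p_{+1}\uparrow}$ and $\ket{p_{-1}\downarrow}$, which have $|m_j|=3/2$. We abbreviate
\begin{equation}
G_\pm=G(E-E_\pm),\qquad X_\pm=w_2+g(E-E_\pm).
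\end{equation}

We regard the two rows of Eq.~(\ref{eq:channels}) as the states of a pseudospin $\vec\sigma$ of magnitude $1/2$, and define
\begin{equation}
\vec S'=\vec\sigma+\vec s_2,\qquad \vec N=\vec S'+\vec I .
\end{equation}
Unlike the operator $\vec S+\vec I$ of Refs.~\cite{Deiss2020,Rivera2024}, this $\vec N$ commutes with $\mathcal G$ for any Rydberg fine structure, and its projection is $\Omega$. The pseudotriplet $S'=1$ gives $N=I+1,\,I,\,I-1$. The pseudosinglet gives a second set of states with $N=I$.

\section{Exact solution and spectroscopic results}
\label{sec:results}

We first state the solution, which is derived in Sec.~\ref{sec:theory}. Let
\begin{equation}
d_0=w_0-w_2,\quad d_1=w_1-w_2,\quad d_P=w_P-w_2 .
\end{equation}
Let $B$ be the $3\times2$ matrix with columns $b_t=(0,0,-1)^\T$ and $b_z=(0,1,-\sqrt2)^\T$, and put
\begin{equation}
\begin{aligned}
C_T&=\operatorname{diag}[w(^3S),w_2,w_2]+\tfrac13 d_0\,b_zb_z^\T,\\
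C_S&=\operatorname{diag}[w(^1S),w_P,w_1].
\end{aligned}
\label{eq:CT}
\end{equation}
The part of $M$ that conserves $\vec N$ has the blocks
\begin{align}
M_{I\pm1}&=C_T+G_\pm,\label{eq:MN}\\
M_I&=\begin{pmatrix}
C_T+\frac{IG_++(I+1)G_-}{2I+1}&\frac{\sqrt{I(I+1)}\,(G_+-G_-)}{2I+1}\\[4pt]
\frac{\sqrt{I(I+1)}\,(G_+-G_-)}{2I+1}&C_S+\frac{(I+1)G_++IG_-}{2I+1}
\end{pmatrix}.\nonumber
\end{align}
We denote by $\Gamma_N$ the upper left $3\times3$ block of $M_N^{-1}$, and form the $2\times2$ matrices
\begin{align}
\Phi_N&=B^\T\Gamma_NB+\operatorname{diag}[\kappa(Y_N),0],\\
\kappa(Y)&=\frac1{2I+1}\left(\frac{I+2-Y}{X_+}+\frac{I-1+Y}{X_-}\right).\label{eq:kappa}
\end{align}
Here $Y_{I+1}=I+1$, $Y_I=0$ and $Y_{I-1}=-I$.

All of the symmetry breaking is contained in
\begin{equation}
W=\begin{pmatrix}(d_1+2d_P)/4&-d_1/\sqrt8\\ -d_1/\sqrt8&d_1/2-d_0/3\end{pmatrix}.
\label{eq:W}
\end{equation}
If $W=0$, then $\vec N$ is conserved and the multiplets are degenerate. Otherwise, let $r$ be the rank of $W$, and write $W=VW_rV^\T$ with an invertible $r\times r$ matrix $W_r$. For $r=2$ we take $V=1$. The three $r\times r$ matrices
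\begin{equation}
f_N(E,R)=W_r^{-1}+V^\T\Phi_NV
\label{eq:f}
\end{equation}
do not depend on $\Omega$.

Our main result is that, for arbitrary phase shifts, the PECs with $|\Omega|\le I$ are given by
\begin{equation}
\boxed{\ \det\sum_{N=I-1}^{I+1}p_N\,f_N^{-1}=0\ }
\label{eq:main}
\end{equation}
with the weights
\begin{gather}
p_{I+1}=\frac{(I+1)^2-\Omega^2}{(I+1)(2I+1)},\qquad p_I=\frac{\Omega^2}{I(I+1)},\nonumber\\
p_{I-1}=\frac{I^2-\Omega^2}{I(2I+1)} .
\label{eq:p}
\end{gather}
The PECs with $|\Omega|=I+1$ obey $\det f_{I+1}=0$, and those with $|\Omega|=I+2$ obey $X_+=0$. These conditions are equivalent to Eq.~(\ref{eq:M}) wherever the inverses exist. The identities (\ref{eq:lemma}) and (\ref{eq:jacobi}) below cover the remaining points by continuity. Since $r\le2$, Eq.~(\ref{eq:main}) is at most quadratic in $\Omega^2$.

The rank of $W$ is at most one precisely when
\begin{equation}
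2\cot(\delta_0-\delta_P)-3\cot(\delta_1-\delta_P)+\cot(\delta_2-\delta_P)=0
\label{eq:lande}
\end{equation}
(Sec.~\ref{app:lande} of the Appendix). We call this the Land\'e condition. It holds without spin-orbit scattering. It also holds for Breit--Wigner resonances on the singlet background, $\cot(\delta_J-\delta_P)=(2E_r^J-k^2)/\gamma(k)$, if the width $\gamma(k)$ is common to all $J$ and the positions $E_r^J$ follow the Land\'e interval rule. For $r=1$ the $f_N$ are numbers, and Eq.~(\ref{eq:main}) becomes
\begin{equation}
\frac{\Omega^2}{I(I+1)}=\frac{(I+1)f_{I+1}^{-1}+If_{I-1}^{-1}}{If_{I+1}^{-1}+(I+1)f_{I-1}^{-1}-(2I+1)f_I^{-1}} .
\label{eq:level}
\end{equation}
The limit $f_{I+1}\to0$ gives $|\Omega|=I+1$. Thus, the PECs with $|\Omega|\le I+1$ lie on contour lines of one explicit function of $E$ and $R$. This includes low-$l$, trilobite and butterfly curves alike. Three exact rules follow under the Land\'e condition.

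(i) \textit{Crossings.} Suppose that two PECs with different $|\Omega|\le I+1$ meet at a point where all $M_N$ and $X_\pm$ are invertible. Then a PEC of every $|\Omega|\le I-1$ passes through that point. For $^{87}$Rb ($I=3/2$), each such crossing of $|\Omega|=3/2$ and $5/2$ curves also lies on an $|\Omega|=1/2$ curve.

(ii) \textit{Ordering.} An isolated multiplet is either strictly monotonic in $|\Omega|$ or completely degenerate. By isolated we mean that its members lie on one root of the secular equation, which stays simple as $\Omega^2$ is varied continuously between them.

(iii) \textit{Collapse.} The shifts within an $N$ multiplet share a common factor $\eta(R)^2$, given in Eq.~(\ref{eq:eta}). At a zero of $\eta$, all $2N+1$ members coincide, however strong the spin-orbit scattering is.

We now turn to the spectra of Ref.~\cite{Deiss2020}. This comparison needs two approximations. First, we treat the hyperfine splitting as small compared to the distance to other electronic states. Equation (\ref{eq:level}) then reduces to the eigenvalue equation of
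\begin{equation}
H_\text{eff}=U+\tfrac12A\,\vec I\cdot\vec S'+D\,S_z'^2,\qquad D\propto\eta^2,
\label{eq:Heff}
\end{equation}
which is the usual spin Hamiltonian of a $^3\Sigma$ state \cite{Brown2003}. Second, we replace $D(R)$ by its average in each vibrational level $v$.

Let $E(N,|\Omega|)$ be the six levels for $I=3/2$. We define the span $\Delta_T=E(\frac52,\frac52)-E(\frac52,\frac12)$ of the triple line, its lower interval $\Delta_L=E(\frac52,\frac32)-E(\frac52,\frac12)$, and the splitting $\Delta_D=E(\frac32,\frac12)-E(\frac32,\frac32)$ of the double line. Eliminating $D$ (Sec.~\ref{app:intervals} of the Appendix) gives, through second order in $\Delta_T$,
\begin{equation}
\Delta_L=\frac{\Delta_T}3+\frac{13}{45}\frac{\Delta_T^2}A,\quad
\Delta_D=\frac{8\Delta_T}9+\frac{1036}{1215}\frac{\Delta_T^2}A .
\label{eq:intervals}
\end{equation}
To all orders in $D$, we also obtain the sum rule
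\begin{align}
Z\equiv{}&E(\tfrac52,\tfrac52)+E(\tfrac52,\tfrac32)+E(\tfrac32,\tfrac32)\nonumber\\
&-E(\tfrac52,\tfrac12)-E(\tfrac32,\tfrac12)-E(\tfrac12,\tfrac12)=2A .
\label{eq:sum}
\end{align}
The only constant in these relations is $A=3417\:\text{MHz}\times h$.

\begin{table}[b]
\caption{Intervals in MHz and the sum $Z$ in GHz. Columns ``exp.'' and ``num.'' contain the measured and calculated values of Ref.~\cite{Deiss2020}, with doublets taken from the $F=1$ spectra. Columns ``pred.'' follow from Eq.~(\ref{eq:intervals}). We include every level for which six separate lines were assigned. For $v=5$ one line is blended, and for $v=7$ the triplet was not observed.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 &$\Delta_T$&\multicolumn{2}{c}{$\Delta_L$}&\multicolumn{3}{c}{$\Delta_D$}&$Z$\\
$v$&exp.&exp.&pred.&exp.&pred.&num.&exp.\\ \hline
0&170&70&59&160&158&150&6.86\\
1&220&90&77&200&208&240&6.88\\
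2&240&90&85&220&228&320&6.81\\
3&260&100&92&270&248&390&6.83\\
4&280&110&100&280&268&440&6.88\\
6&300&110&108&290&289&530&6.91\\
8&260&110&92&250&248&540&6.91\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab} shows the comparison. The doublet is predicted to be inverted relative to the triplet. The rms deviations are $10\:$MHz for $\Delta_D$ and $11\:$MHz for $\Delta_L$, which matches the stated laser stability of $\pm10\:$MHz. The numerical doublet splittings of Ref.~\cite{Deiss2020} deviate by $166\:$MHz rms, but they use no input from the measured triplets. If each is rescaled by the ratio of the measured to the calculated $\Delta_T$, the deviation is still $71\:$MHz. The sum rule, $Z/h=6.83\:$GHz, is met to within $80\:$MHz. It combines two spectra whose common lines differ by up to $40\:$MHz.

The interval ratio of the triplet tends to $1:2$ for small splittings. Equation (\ref{eq:intervals}) raises it to $0.53$--$0.56$. The remaining difference from the reported ratio of about $2:3$ corresponds to a $10\:$MHz displacement of the middle line, which we do not explain. For the unobserved $v=7$ triplet, the measured $\Delta_D=260\:$MHz implies intervals of about $97$ and $175\:$MHz.

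We have no error bound for the two approximations, so the close agreement may be partly fortuitous. Indeed, the calculated levels of Ref.~\cite{Deiss2020} satisfy Eq.~(\ref{eq:sum}) to within $35\:$MHz up to $v=6$, but depart from Eq.~(\ref{eq:intervals}) at high $v$. Equation (\ref{eq:main}) and rules (i)--(iii) involve neither approximation.

\section{Theory}
\label{sec:theory}

\subsection{Potential energy curves}

We begin with the scattering matrix $C$, which conserves the electronic projection $m=m_j+m_{s_2}$. Let $u=(x,q,y)^\T$ be the pseudotriplet amplitudes on $i=1,2,3$. For $m=\pm1$ there is one more channel, $\ket{p_{+1}\uparrow}\ket{\downarrow}$ or $\ket{p_{-1}\downarrow}\ket{\uparrow}$, whose amplitude we call $y'$. We set
\begin{equation}
t=y'-y,\qquad z=q-\sqrt2\,y .
\label{eq:tz}
\end{equation}
The recoupling in Sec.~\ref{app:cg} of the Appendix shows that $C=C_T\oplus C_S$ for $m=0$ and $C=w_2$ for $m=\pm2$. For $m=\pm1$, the quadratic form of $C$ is
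\begin{equation}
u^\T C_Tu+w_2\,y'^2+(t,z)\,W\,(t,z)^\T .
\label{eq:split}
\end{equation}

Let $M^{(0)}$ be $M$ without the last term of Eq.~(\ref{eq:split}). It does not couple $|m_j|=1/2$ to $|m_j|=3/2$. On the latter channels it equals $\sum_\pm X_\pm\Pi_\pm$. On the former it commutes with $\vec N$. The states $N=I\pm1$ have pure $F=I\pm1/2$. On the pseudotriplet and pseudosinglet with $N=I$, the diagonal elements of $\vec I\cdot\vec s_2$ are $-1/2$ and $0$. By Eq.~(\ref{eq:proj}), $\Pi_+$ is there the rank-one projector with diagonal $(I,I+1)/(2I+1)$. This gives the blocks (\ref{eq:MN}).

We now fix $\Omega$, so that $m_I=\Omega-m$. Let $n_\Omega$ count the values $m=\pm1$ allowed by $|m_I|\le I$. It is two for $|\Omega|\le I-1$ and one for $|\Omega|=I,\,I+1$. For $|\Omega|=I+2$ it is zero, and $M_\Omega=X_+$. Let $Q^\T$ be the map which extracts $V^\T(t,z)^\T$ for each allowed $m$. Then $M_\Omega=M_\Omega^{(0)}+Q(1\otimes W_r)Q^\T$, and the matrix determinant lemma gives
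\begin{align}
\det M_\Omega&=\det M^{(0)}_\Omega\,(\det W_r)^{n_\Omega}\det K,\label{eq:lemma}\\
K&=1\otimes W_r^{-1}+Q^\T[M^{(0)}_\Omega]^{-1}Q .\nonumber
\end{align}

The channel $y'$ has $m_{s_2}=-m/2$. By Eq.~(\ref{eq:proj}), its weight in $F=I+1/2$ is $(I+2-m\Omega)/(2I+1)$. The diagonal element of $[M^{(0)}_\Omega]^{-1}$ in this channel is therefore $\kappa(m\Omega)$. With $P_N$ the projector onto total spin $N$ within the pseudotriplet, we find for $m,m'=\pm1$
\begin{align}
K_{mm'}={}&\delta_{mm'}\left\{W_r^{-1}+V^\T\operatorname{diag}[\kappa(m\Omega),0]V\right\}\nonumber\\
&+\sum_N\bra mP_N\ket{m'}\,V^\T B^\T\Gamma_NBV .
\end{align}

The $\kappa$ term stems from the channels with $|m_j|=3/2$, which carry no pseudospin. Nevertheless, it too can be written as a function of $N$. Consider the operator $Y=1+\vec I\cdot\vec S'$, whose eigenvalues are the numbers $Y_N$. It does not connect $m=1$ to $m=-1$, and its diagonal elements for $m=\pm1$ are $1+m(\Omega-m)=m\Omega$. Since $\kappa$ is an affine function,
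\begin{equation}
\delta_{mm'}\,\kappa(m\Omega)=\bra m\kappa(Y)\ket{m'}=\sum_N\kappa(Y_N)\bra mP_N\ket{m'} .
\end{equation}
Consequently, $K$ is the matrix $\mathcal F=\sum_NP_N\otimes f_N$ with the rows and columns of $m=0$ deleted.

For $|\Omega|=I+1$ there is no state with $m=0$, and $K=f_{I+1}$. For $|\Omega|\le I$ we use Jacobi's identity \cite{Horn2013}: a principal minor of $\mathcal F$ equals $\det\mathcal F$ times the complementary minor of $\mathcal F^{-1}$. This yields
\begin{equation}
\det K=\Big(\prod_{N\ge|\Omega|}\det f_N\Big)\det\sum_N\bra0P_N\ket0\,f_N^{-1}.
\label{eq:jacobi}
\end{equation}
The squared Clebsch--Gordan coefficients $\bra0P_N\ket0=\langle I\Omega;10|N\Omega\rangle^2$ are the weights (\ref{eq:p}). This proves Eq.~(\ref{eq:main}).

To obtain rules (i) and (ii), we take $r=1$ and consider
\begin{equation}
\mathcal S=p_{I+1}f_If_{I-1}+p_If_{I+1}f_{I-1}+p_{I-1}f_{I+1}f_I ,
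\end{equation}
which is affine in $\Omega^2$. It equals $\det K$ for $|\Omega|\le I-1$, and it contains $\det K$ as a factor for $|\Omega|=I$ and $I+1$. If it vanishes for two values of $\Omega^2$, it vanishes for all. This is rule (i).

Next, we clear the poles of $\mathcal S$ in $E$ with an $\Omega$-independent factor and follow a simple root $E(\Omega^2)$. If the root takes the same value twice, that energy is a root for every $\Omega^2$. A simple root has a unique continuation, so $E(\Omega^2)$ is then constant. Otherwise it is continuous and one-to-one, and hence strictly monotonic. This is rule (ii).

\subsection{Interference of spin-spin and spin-orbit interactions}
\label{sec:interference}

Under the Land\'e condition, and for $d_1+2d_P\neq0$, we can choose
\begin{equation}
W_r=\frac{d_1+2d_P}4,\quad V=\begin{pmatrix}1\\-\rho\end{pmatrix},\quad \rho=\frac{\sqrt2\,d_1}{d_1+2d_P}.
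\end{equation}
Let $E_N(R)$ be a simple zero of $\det M_N$, i.e., an unsplit PEC. Let $u_N$ be the null vector, $(x,q,y)$ its pseudotriplet part, and
\begin{equation}
\eta=y+\rho z .
\label{eq:eta}
\end{equation}
(In the excluded case $d_1=d_P=0$, one takes $V=(0,1)^\T$ and $\eta=z$.)

Near $E_N$, the singular part of $M_N^{-1}$ is $u_Nu_N^\T/[\mathcal N(E-E_N)]$, with $\mathcal N=u_N^\T(\partial_EM_N)u_N$. Therefore
\begin{equation}
K=K_\text{reg}+\frac{\eta^2\,cc^\T}{\mathcal N(E-E_N)},
\label{eq:pole}
\end{equation}
where $c_m=\langle I,\Omega-m;1m|N\Omega\rangle$ for $m=\pm1$. Where $K_\text{reg}$ is invertible, the condition $\det K=0$ reads
\begin{equation}
E-E_N=-\eta^2\;c^\T K_\text{reg}^{-1}(E)\,c/\mathcal N .
\label{eq:square}
\end{equation}
This implicit equation is exact, and $\eta$ does not depend on $\Omega$. If $\eta=0$, the state built from $u_N$ is annihilated by both $M_\Omega^{(0)}$ and $Q^\T$. It then solves the full problem for every $|\Omega|\le N$. This proves rule (iii).

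For $N=I\pm1$, the third row of $(C_T+G)u_N=0$, with $G=G_\pm$, gives
\begin{gather}
\eta=\frac{h_\text{so}-h_\text{fs}}{w_2+G_{33}},\qquad h_\text{fs}=G_{31}x+G_{32}q,\nonumber\\
h_\text{so}=\left[\tfrac{\sqrt2}3d_0+\rho\,(w_2+G_{33})\right]z .
\label{eq:amplitudes}
\end{gather}
The amplitude $h_\text{so}$ vanishes without spin-orbit scattering. The elements $G_{31}$ and $G_{32}$ flip $\vec s_1$, so $h_\text{fs}$ vanishes without Rydberg fine structure. Together with the singlet-triplet difference $d_P$, the amplitude $h_\text{fs}$ produces the spin-spin splitting identified in Ref.~\cite{Deiss2020}.

Equations (\ref{eq:square}) and (\ref{eq:amplitudes}) show that the two mechanisms add before they are squared. Weak spin-orbit scattering thus displaces a simple zero of $\eta$ without removing it. To lowest order, the cross term is odd in the spin-orbit coupling and distinguishes normal from inverted $^3P_J$ fine structure. Without Rydberg fine structure, the splitting starts at second order.

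This has a consequence for the comparison made in Ref.~\cite{Deiss2020}. According to Eqs.~(20) and (21) of Ref.~\cite{Greene2023}, each Rydberg series $l$ contributes to $G_{31}$ and $G_{32}$ in proportion to the transverse gradient of its wave function. On the axis, this gradient is proportional to the radial function divided by $R$. Near an $nP$ level, $l=1$ dominates. If only this term is kept, the pure spin-spin splitting has a double zero at every node of the radial $P$ function.

For $16P$ the outermost node lies at $R_\text{n}\approx267\:a_0$ (Sec.~\ref{app:node} of the Appendix). In Ref.~\cite{Deiss2020}, the spin-spin splitting was found to be below $1\:$MHz, two orders of magnitude less than the full splitting, at $R=265\:a_0$. That distance is only $2\:a_0$ from the zero.

We can estimate the effect of vibrational averaging. In the harmonic approximation, the measured vibrational quantum of $1.52\:$GHz gives a ground state variance of $27\:a_0^2$. For a state centered at $265\:a_0$, averaging raises $(R-R_\text{n})^2$ from $4$ to $31\:a_0^2$. The spin-spin splitting for $v=0$ should thus be about eight times its value at $265\:a_0$. This is still at most about $5\%$ of the observed splitting. The estimate therefore supports the attribution to $\vec L_\text{p}\cdot\vec S$ coupling, with a smaller margin.

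\section{Conclusions and Outlook}

We have obtained the exact $\Omega$ dependence of the PECs in the spin-dependent contact model of alkali Rydberg molecules. Three matrices of size at most $2\times2$ determine the curves of all $|\Omega|\le I+1$. Under the Land\'e condition, the multiplets obey exact crossing and ordering rules, and they collapse where the spin-orbit and fine-structure amplitudes cancel. In a simple limit, the solution relates the measured Rb$_2$ doublets and triplets to about the experimental accuracy.

We have not evaluated the $f_N$ for tabulated phase shifts, nor tested how well these satisfy Eq.~(\ref{eq:lande}). The absolute size of the splittings is therefore not predicted here. The solution also inherits the limits of the contact model \cite{Gurleyen2026}, and it omits higher partial waves, magnetic fields, rotation and nonadiabatic couplings.

Equation (\ref{eq:main}) should simplify fits of phase shifts, because at given $E$ and $R$ it returns $\Omega^2$ without a root search. The Cs$_2$ multiplets \cite{Peper2026}, with five values of $|\Omega|$ for $N=9/2$, are a natural application. Locating a collapse point relative to a node would probe the strength and sign of the spin-orbit scattering by a null measurement.

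\section*{Appendix}
\setcounter{subsection}{0}
\makeatletter\def\p@subsection{}\makeatother

\subsection{Recoupling of the scattering channels}
\label{app:cg}

We write triplet $p$ states as $\ket{M_L,M_S}$. On the $p$ waves, $C-w_2$ acts only on $^3P_0$, $^3P_1$ and $^1P_1$, with eigenvalues $d_0$, $d_1$ and $d_P$. We need the states
\begin{align*}
\ket{^3P_0}&=(\ket{1,-1}-\ket{0,0}+\ket{-1,1})/\sqrt3,\\
\ket{^3P_1,0}&=(\ket{1,-1}-\ket{-1,1})/\sqrt2,\\
\ket{^3P_1,1}&=(\ket{1,0}-\ket{0,1})/\sqrt2 .
\end{align*}

For $m=0$, the pseudotriplet states $i=1,2,3$ are $^3S$, $\ket{0,0}$ and $(\ket{1,-1}+\ket{-1,1})/\sqrt2$. Their superposition has amplitude $-z/\sqrt3$ on $^3P_0$, and none on $^3P_1$ or $^1P_1$. This gives $C_T$. The pseudosinglet states are $^1S$, $^1P_1$ and $\ket{^3P_1,0}$, which gives $C_S$. The states with $m=\pm2$ are pure $^3P_2$.

For $m=1$, the amplitudes are $q$ on $\ket{0,1}$, $(y+y')/\sqrt2$ on $\ket{1,0}$, and $t/\sqrt2$ on $^1P_1$. The amplitude on $^3P_1$ is then $-(z-t/\sqrt2)/\sqrt2$. The quadratic form of $C$ is
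\[
w(^3S)x^2+w_2(q^2+y^2+y'^2)+\frac{d_1}2\Big(z-\frac t{\sqrt2}\Big)^2+\frac{d_P}2t^2 .
\]
Adding and subtracting $d_0z^2/3$ gives Eqs.~(\ref{eq:split}) and (\ref{eq:W}). The reflection of Sec.~\ref{sec:system} maps the four $m=1$ states onto the four $m=-1$ states with positive signs, so the same form holds there.

\subsection{The Land\'e condition}
\label{app:lande}

With $\tilde w_J=w_J-w_P$, Eq.~(\ref{eq:W}) gives
\begin{align}
12\det W&=3d_1d_P-d_0d_1-2d_0d_P\nonumber\\
&=-\tilde w_0\tilde w_1\tilde w_2\left(\frac2{\tilde w_0}-\frac3{\tilde w_1}+\frac1{\tilde w_2}\right).
\end{align}
The addition formula for the cotangent reads
\[
\cot(\delta_J-\delta_P)=-\cot\delta_P+\frac{k^3}{\tilde w_J\sin^2\delta_P}.
\]
Since $2-3+1=0$, the condition $\det W=0$ is Eq.~(\ref{eq:lande}). If some $\tilde w_J$ vanishes, Eq.~(\ref{eq:lande}) is understood with its denominators cleared.

\subsection{Relations between the line positions}
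\label{app:intervals}

For small hyperfine splitting, one pseudotriplet curve $U(R)$ yields three zeros $E_N=U+A(Y_N-1)/2$, because $\vec s_2$ acts as $\vec S'/2$ within the pseudotriplet. They have a common residue $\eta^2/\mathcal N$. In the same approximation $X_+=X_-$, and the regular parts of the $f_N$ equal one constant $\bar f$. Then $K$ is the $m=\pm1$ block of $\bar f+(\eta^2/\mathcal N)(E-H_0)^{-1}$, with $H_0=\sum_NE_NP_N$. As $S_z'^2$ projects onto $m=\pm1$, the determinant lemma turns $\det K=0$ into the eigenvalue equation of Eq.~(\ref{eq:Heff}), with $D=-\eta^2/(\mathcal N\bar f)$.

For $I=3/2$, we have $E_N-U=3A/4,\,-A/2,\,-5A/4$ for $N=5/2,\,3/2,\,1/2$. With a suitable choice of phases, the matrix elements of $S_z'^2=1-\ket0\bra0$ are $\delta_{NN'}-\sqrt{p_Np_{N'}}$. The weights are $(3/5,1/15,1/3)$ for $|\Omega|=1/2$ and $(2/5,3/5)$ for $|\Omega|=3/2$. Through second order, the shifts $E(N,|\Omega|)-E_N$ are
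\begin{align*}
(\tfrac52,\tfrac52):&\quad D,\\
(\tfrac52,\tfrac32):&\quad \tfrac35D+\tfrac{24}{125}D^2/A,\\
(\tfrac52,\tfrac12):&\quad \tfrac25D+\left(\tfrac4{125}+\tfrac1{10}\right)D^2/A,\\
(\tfrac32,\tfrac32):&\quad \tfrac25D-\tfrac{24}{125}D^2/A,\\
(\tfrac32,\tfrac12):&\quad \tfrac{14}{15}D+\left(\tfrac4{135}-\tfrac4{125}\right)D^2/A .
\end{align*}
Hence
\begin{gather*}
\Delta_T=\tfrac35D-\tfrac{33}{250}D^2/A,\qquad \Delta_L=\tfrac15D+\tfrac3{50}D^2/A,\\
\Delta_D=\tfrac8{15}D+\tfrac{128}{675}D^2/A .
\end{gather*}
Inverting the first relation gives $D=\frac53\Delta_T+\frac{11}{18}\Delta_T^2/A$, and Eq.~(\ref{eq:intervals}) follows.

The traces of $H_\text{eff}$ in the blocks $\Omega=5/2$, $3/2$ and $1/2$ are $E_{5/2}+D$, $E_{5/2}+E_{3/2}+D$ and $E_{5/2}+E_{3/2}+E_{1/2}+2D$. The sum of the first two minus the third is $E_{5/2}-E_{1/2}=2A$, which is Eq.~(\ref{eq:sum}). A shift of $E_{3/2}$ by the pseudosinglet states cancels in this combination.

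\subsection{Position of the node}
\label{app:node}

Between the two $16P_j$ levels, the effective principal quantum number is $\nu\approx13.35$. We use the uniform Airy approximation with the Langer correction. Let $R=\nu^2(1+e\cos\theta)$, with $e=[1-9/(4\nu^2)]^{1/2}=0.99367$. The radial phase, measured from the outer turning point, is
\[
\nu(\theta-e\sin\theta)-3\arctan\Big(\sqrt{\tfrac{1-e}{1+e}}\,\tan\tfrac\theta2\Big).
\]
At the first zero of the Airy function it equals $\frac23(2.3381)^{3/2}=2.3834$. This gives $\theta=1.0456$ and $R_\text{n}=267.0\:a_0$. As a check, the same formula places the node of the hydrogen $3p$ function at $5.9\:a_0$, compared to the exact $6\:a_0$.

\begin{thebibliography}{16}
\bibitem{Greene2000} C.~H. Greene, A.~S. Dickinson, and H.~R. Sadeghpour, Phys. Rev. Lett. \textbf{85}, 2458 (2000).
\bibitem{Bendkowsky2009} V. Bendkowsky, B. Butscher, J. Nipper, J.~P. Shaffer, R. L\"ow, and T. Pfau, Nature \textbf{458}, 1005 (2009).
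\bibitem{Khuskivadze2002} A.~A. Khuskivadze, M.~I. Chibisov, and I.~I. Fabrikant, Phys. Rev. A \textbf{66}, 042709 (2002).
\bibitem{Anderson2014} D.~A. Anderson, S.~A. Miller, and G. Raithel, Phys. Rev. A \textbf{90}, 062518 (2014).
\bibitem{Eiles2017} M.~T. Eiles and C.~H. Greene, Phys. Rev. A \textbf{95}, 042515 (2017).
\bibitem{Engel2019} F. Engel, T. Dieterle, F. Hummel, C. Fey, P. Schmelcher, R. L\"ow, T. Pfau, and F. Meinert, Phys. Rev. Lett. \textbf{123}, 073003 (2019).
\bibitem{Deiss2020} M. Dei{\ss}, S. Haze, J. Wolf, L. Wang, F. Meinert, C. Fey, F. Hummel, P. Schmelcher, and J. Hecker Denschlag, Phys. Rev. Research \textbf{2}, 013047 (2020); arXiv:1901.08792.
\bibitem{Fey2015} C. Fey, M. Kurz, P. Schmelcher, S.~T. Rittenhouse, and H.~R. Sadeghpour, New J. Phys. \textbf{17}, 055010 (2015).
\bibitem{Greene2023} C.~H. Greene and M.~T. Eiles, Phys. Rev. A \textbf{108}, 042805 (2023). Equation numbers refer to arXiv:2308.02692.
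\bibitem{Exner2025} M. Exner, R. Srikumar, R. Bl\"attner, M.~T. Eiles, P. Schmelcher, and H. Ott, Phys. Rev. Lett. \textbf{134}, 223401 (2025).
\bibitem{Eiles2026} M.~T. Eiles, A. Zaitsev, D. Dorer, S. Haze, M. Dei{\ss}, S.~E. G\"urleyen, C.~H. Greene, and J. Hecker Denschlag, arXiv:2608.07447 (2026).
\bibitem{Peper2026} M. Peper, J. Skrotzki, M. Trautmann, A.~S.~C.~V. Sivakumar, and J. Deiglmayr, arXiv:2602.01871 (2026).
\bibitem{Rivera2024} H. Rivera-Rodr\'iguez and R. J\'auregui, Phys. Rev. Research \textbf{6}, 013173 (2024).
\bibitem{Brown2003} J.~M. Brown and A. Carrington, \textit{Rotational Spectroscopy of Diatomic Molecules} (Cambridge University Press, 2003).
\bibitem{Horn2013} R.~A. Horn and C.~R. Johnson, \textit{Matrix Analysis}, 2nd ed. (Cambridge University Press, 2013), Sec.~0.8.
\bibitem{Gurleyen2026} S.~E. G\"urleyen, M.~T. Eiles, and C.~H. Greene, arXiv:2611.18845 (2026).
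\end{thebibliography}

\end{document}
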